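\documentclass[aps,pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1.}\ }
\newcommand{\prf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{\bf The cost of estimating the canonical partition function of the
Interacting Self Avoiding Walk with growth walks of finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weights of a growth walk average to the canonical partition function of
the Interacting Self Avoiding Walk (ISAW). We bound the work needed to see
this average, on the hypercubic lattice in every dimension $d\ge2$ and at
every temperature. For any growth rule that looks a distance $R$ from the
tip, even one that also detects all traps, exponentially many attempts in
the length $N$ almost always underestimate the partition function by an
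exponential factor. With arbitrary pruning and enrichment, of order $N^2$
growth steps are still necessary, and the power two cannot be improved in
general. In the other direction, we construct an athermal rule of range $R$
whose weights exceed the density of states by a factor of at most
$\exp[O((1+N/R)\ln R)]$. The best exponential rate for range $R$ is thus
positive for every $R$ and tends to zero as $R\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Monte Carlo simulation of lattice polymers by chain growth goes back to
Rosenbluth and Rosenbluth~\cite{RR}. A configuration is built one monomer at
a time, and a weight corrects for the bias of the growth rule. The weakness
of the method is that the weights fluctuate. Proposed remedies include
looking several steps ahead~\cite{Meir}, avoiding traps~\cite{KL}, and
pruning and enriching the sample, as in PERM~\cite{Grass} and its flat
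histogram version~\cite{PK}.

Narasimhan, Krishna, Ponmurugan and Murthy~\cite{NKPM} explained why the
weights, averaged over the whole genealogical tree, give exactly the
canonical partition function of the Interacting Self Avoiding Walk (ISAW).
Their identity covers both the athermal Kinetic Growth Walk (KGW) and the
temperature-dependent Interacting Growth Walk (IGW). They argued that the
Density of States (DoS) cannot be factored out of the IGW weights, and their
simulations showed widely fluctuating weights. Flat histogram versions of the
IGW followed~\cite{flat}. An identity for the average, however, does not say
how many attempts are needed, or whether a better local rule would remove the
fluctuations.

The plain Rosenbluth rule is known to suffer exponential attrition by
trapping, and its inefficiency has been studied numerically~\cite{BK,Sokal}.
Bousquet-M\'elou~\cite{BM} proved exponential variance for partially directed
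walks, and noted that no study was available for the rule that avoids traps.
Chatterjee and Diaconis~\cite{CD} expressed the sample size of importance
sampling through a relative entropy, which has to be estimated for each model.
Lower bounds for particle methods are known on specially constructed
sequential problems~\cite{Gol}. We know of no earlier bound for ISAW that
holds for all local rules.

In this paper, we prove such bounds, with and without enrichment, and we
construct a rule with controlled weights for every number of contacts. The
lower bounds use Kesten's method of inserting and exchanging
patterns~\cite{Kesten,MS}. Madras~\cite{Madras} extended that method to
weighted clusters, and James and Soteros~\cite{JS} obtained a pattern theorem
for interacting walks on the square lattice. We need one in all dimensions,
including the case where many distant parts of the chain fill the same
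region. We derive it from a new way of rewiring a walk inside a ball.

\section{Step-by-step growth with a rule of finite range}

Fix $d\ge2$ and a real $\beta$. A {\it walk} is a self-avoiding path on
$\mathbb Z^d$ that starts at the origin. Its number of {\it contacts},
$m(\omega)$, counts the pairs of adjacent visited sites that are not joined by
one of its bonds. If $g_N(m)$ is the number of $N$-step walks with $m$
contacts, the partition function and the ISAW distribution are
\begin{equation}
Z_N=\sum_m g_N(m)e^{\beta m},\qquad \pi(\omega)=e^{\beta m(\omega)}/Z_N .
\end{equation}
For a shorter walk $\eta$, let $\pi(\eta)$ be the probability that $\omega$
begins with $\eta$. The ideal probability of stepping next to $y$ is
$\pi(y|\eta)=\pi(\eta y)/\pi(\eta)$.

A {\it growth rule} assigns probabilities $p(y|\eta)$ to the vacant neighbours
$y$ of the tip of $\eta$. If they sum to less than one, the attempt fails with
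the remaining probability. The rule has {\it range} $R\ge1$ if, apart from $N$
and $\beta$, it depends only on
\begin{itemize}
\item the length of $\eta$ and the position of its tip;
\item which sites within $\ell^\infty$ distance $R$ of the tip have been
visited, and at what times;
\item which steps are {\it untrapped}, that is, can be continued to an
infinite walk.
\end{itemize}
The KGW and the rule that is uniform on untrapped steps have range $1$. The
IGW has range $2$ at any growth temperature, and scanning $k$ steps ahead has
range $k+1$.

Let $P(\omega)$ be the product of the step probabilities along $\omega$. An
attempt that produces the $N$-step walk $\omega$ has weight
$W=e^{\beta m(\omega)}/P(\omega)$, and a failed attempt has $W=0$. If $P>0$ on
all $N$-step walks, then $\langle W\rangle=Z_N$, which is the identity of
Ref.~\cite{NKPM}. We write $\overline W_S$ for the mean weight of $S$ attempts.

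To include enrichment, consider a finite population of weighted walks,
initially the zero-step walk with weight $1$. A {\it population algorithm}
performs $T$ rounds, each in two parts.
\begin{itemize}
\item[(a)] Every member is replaced by finitely many copies, possibly none.
Their weights are nonnegative, and given the past, their expected total is the
weight of that member.
\item[(b)] At most one member $\eta$ with fewer than $N$ steps is chosen.
Given the past, it steps to $y$ with probability $p(y|\eta)$, and its weight
is multiplied by $e^{\beta[m(\eta y)-m(\eta)]}/p(y|\eta)$. With the remaining
probability it is removed.
\end{itemize}
The output $\widehat Z$ is the total weight of the $N$-step members. Only $p$
is restricted in range. The copying, and the choice of the member to grow, may
use any information about the model and the past. This covers PERM and
flatPERM with a given number of tours, and sequential Monte Carlo with
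resampling. It does not cover variants that force copies to step in different
directions.

Below, $C$ denotes constants depending only on $d$ and $\beta$, and $c$
denotes constants of the form $\exp(-CR^d)$. Their values may change from line
to line, but never depend on $N$ or on the rule.

\stmt{Theorem 1} {\it For every rule of range $R$ and every $N$,
\begin{equation}
\sum_\omega\sqrt{\pi(\omega)P(\omega)}\le c^{-1}e^{-2cN}.\label{aff}
\end{equation}
Consequently, with or without pruning,
\begin{equation}
{\rm Prob}\big(\overline W_S\ge e^{-cN}Z_N\big)\le c^{-1}e^{-cN}
\qquad\text{for all } S\le e^{cN}.\label{under}
\end{equation}
If $P>0$ on all $N$-step walks, then $\langle W^2\rangle\ge c^2e^{4cN}Z_N^2$.}

\stmt{Theorem 2} {\it For every population algorithm whose rule has range $R$,
\begin{equation}
{\rm Prob}\big(\widehat Z\ge Z_N/2\big)\le c^{-1}(T/N^2)^{1/6}.\label{quad}
\end{equation}}

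\stmt{Theorem 3} {\it For every $R\ge2$ there is an explicit rule of range
$R$, independent of $N$ and $\beta$, such that every $N$-step walk satisfies
\begin{equation}
\frac1{P(\omega)}\le\Lambda\,g_N\big(m(\omega)\big),\qquad
\ln\Lambda=C_d\,(1+N/R)\ln R,\label{upper}
\end{equation}
where $C_d$ depends only on $d$. In particular, $W\le\Lambda Z_N$ at every
temperature.}

\medskip
Sections III and IV show that a typical ISAW contains of order $N$ places at
which the rule must misjudge the next step. Section V deduces Theorems 1 and
2, and Sec.~VI proves Theorem 3.

\section{Making room for a pattern in a dense walk}

To insert a pattern, we delete the part of the walk inside a ball and lead
the loose ends inwards, joining them in pairs without closing a loop. The
difficulty is that each shell of the ball has fewer sites than the one
outside it. The first lemma arranges that an end which has no site of its own
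has a choice of two.

Let $\Delta_n$ be the set of $u\in\mathbb Z^d$ with nonnegative coordinates
that sum to $n$. The {\it inner neighbours} of $u\in\Delta_n$ are the sites
$u-e_i\in\Delta_{n-1}$.

\stmt{Lemma 1} {\it There is $K=K(d)$ such that, for all large $n$, one can
find $X\subset\Delta_n$ and an injection $\psi$ that maps each site of
$\Delta_n\setminus X$ to one of its inner neighbours, with the following
properties.

(i) Each site of $X$ has at least two inner neighbours, and no two sites of
$X$ share one.

(ii) If $u_d\ge K$, then $u\notin X$ and $\psi(u)=u-e_d$.}

\prf Take a prime $L>d$, and put $k=2d^3L$ and $K=2k+L$. Let $n>2dk$. Let $X$
consist of the $u\in\Delta_n$ that have at least two positive coordinates and
satisfy $u_d<K$ and $\sum_i iu_i\equiv0 \pmod L$. For any $s$, the sites
$s+e_1,\dots,s+e_d$ have different residues, so (i) holds.

We obtain $\psi$ from a fractional matching. Put
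\begin{equation}
\phi(v)=\min\{1,\max\{0,v/k-1\}\},\qquad
f_i(u)=\phi(u_i)\prod_{j>i}\big[1-\phi(u_j)\big].
\end{equation}
Every $u$ in $\Delta_n$ or $\Delta_{n-1}$ has a coordinate at least $2k$, so
$\sum_if_i(u)=1$. Let each $u\in\Delta_n$ send the mass $f_i(u)$ to $u-e_i$.
A site $s\in\Delta_{n-1}$ then receives $1+\varepsilon(s)$, where
\begin{equation}
\varepsilon(s)=\sum_i\big[\phi(s_i+1)-\phi(s_i)\big]
\prod_{j>i}\big[1-\phi(s_j)\big]\le d/k .
\end{equation}

Suppose $\varepsilon(s)>0$. Then $s_d<2k$, and some coordinate lies in
$[k,2k)$. So $s$ has at least two coordinates that are at least $k$. Choose
$\alpha$ with $f_\alpha(s)\ge1/d$, and $\alpha'\ne\alpha$ with
$s_{\alpha'}\ge k$. Consider the sites
\[
t_q=s+e_\alpha+q(e_\alpha-e_{\alpha'}),\qquad 0\le q<L .
\]
Each has two positive coordinates and last coordinate less than $K$, and their
residues are all different. Hence there is a first $q^*$ with $t_{q^*}\in X$.
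For each $q<q^*$, divert the mass $\varepsilon(s)$ sent by $t_q$ from
$t_q-e_\alpha$ to $t_q-e_{\alpha'}=t_{q+1}-e_\alpha$. This moves the excess of
$s$ to the site $t_{q^*}-e_\alpha$. Do this for all $s$, and then cancel all
the mass sent by $X$.

A unit change of one coordinate changes $f_\alpha$ by at most $1/k$. Thus
$f_\alpha(t_q)\ge1/d-2L/k\ge1/(2d)$. A given pair $(t,\alpha)$ occurs as
$(t_q,\alpha)$ for at most $dL$ sites $s$, whose total excess is at most
$d^2L/k=1/(2d)$. Therefore no mass becomes negative, and the mass cancelled at
each site covers the excess moved there.

Now every site outside $X$ sends mass $1$, and every site of $\Delta_{n-1}$
receives at most $1$. Hall's theorem gives an injection that uses only pairs
carrying positive mass. A site with $u_d\ge K$ sends mass only to $u-e_d$,
which proves (ii). \eop

For an integer $b$, put $Q=[-b,b]^d$, $n=2db$ and $B=\{x:|x|_1\le n\}$. A
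{\it pattern} is a self-avoiding path in $Q$ with two distinct endpoints on
the face $x_2=b$.

\stmt{Lemma 2} {\it Let $b\ge b_0(d)$ and let $\gamma$ be a pattern. Suppose
a self-avoiding path visits the centre of $B$ and has both endpoints outside
$B$. By changing only bonds inside $B$, it can be turned into a self-avoiding
path with the same endpoints whose part in $Q$ is exactly $\gamma$.}

\prf Join the two endpoints by a fictitious bond. Delete all bonds inside $B$
and all sites left isolated. What remains is a nonempty family of disjoint
paths, which we call arcs. Their ends lie on $\Sigma_n$, where
$\Sigma_r=\{x:|x|_1=r\}$. Call the two ends of an arc {\it partners}. Joining
two ends that are not partners, through vacant sites, again gives a nonempty
family of arcs. We perform joins one at a time, updating the partners after
each.

{\it Pushing.} Suppose all ends lie on $\Sigma_r$ and the sites with
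$|x|_1<r$ are vacant. Split the lattice into $2^d$ orthants according to
whether $x_i\ge0$ or $x_i\le-1$, and use the coordinates $u_i=x_i$ or
$u_i=-1-x_i$, respectively. In each orthant, $\Sigma_r$ and $\Sigma_{r-1}$
become two consecutive sets $\Delta$, and Lemma 1 applies.

First extend every end outside $X$ to its image under $\psi$. Then extend each
end in $X$ to an inner neighbour that does not hold its partner. By (i), such
a neighbour exists and is either vacant or holds a single end. So the step
lengthens an arc or merges two different arcs. After this {\it push}, all ends
lie on $\Sigma_{r-1}$, and no coordinate of a surviving end has increased in
modulus. We shall use at most $b/2$ pushes in all.

{\it Caps.} For a direction ${\bf a}=\pm e_i$, call $x\cdot{\bf a}$ the height
of $x$, and call the lines parallel to ${\bf a}$ columns. The {\it cap} of
${\bf a}$ is the set of sites of positive height whose other coordinates have
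$\ell^1$ norm at most $n-b$. Every site of $\Sigma_n$ has height at least $2b$
in some direction. An end starting there stays in the cap of that direction as
long as it is moved only by pushes.

While treating the cap of ${\bf a}$, we let the coordinate along ${\bf a}$
play the role of $u_d$ in Lemma 1. On the shells we use, the sites of the cap
have height at least $b/2$, which exceeds $K+1$ for large $b$. By (ii), a push
moves the ends in the cap straight down their columns, and no other end enters
the cap.

{\it Thinning a cap.} A {\it sweep} consists of two pushes, from $\Sigma_r$ to
$\Sigma_{r-2}$, of which the second is modified in the cap. After the first
push, the cap sites of $\Sigma_{r-1}\cup\Sigma_{r-2}$ are vacant except for
the ends. Those lying in any connected set of columns form a connected set.
Hence, along a path of columns that contains no other end, we may join two
ends that are not partners, or carry one end to the site of $\Sigma_{r-2}$ in
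the last column. Disjoint paths of columns can be used in the same sweep. All
other ends are pushed as usual.

Suppose the cap contains $k\ge3$ ends. Take a rooted spanning tree of its
columns, and repeatedly cut off a minimal rooted subtree that contains at
least three ends. Each piece contains fewer than $4d$ ends, and at most two
ends are left over. So there are at least $(k-2)/(4d)$ pieces.

In a piece, call two ends consecutive if the tree path between them contains
no other end. This relation forms a connected graph on at least three ends,
whereas each end has only one partner. Thus some consecutive ends are not
partners, and we join them. One sweep therefore multiplies $k-2$ by at most
$1-1/(2d)$, and $O(\ln n)$ sweeps leave at most two ends in the cap.

At most three more sweeps carry these ends into any two prescribed columns of
the cap. Indeed, first move the nearest end to the first column. Then follow a
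path from the other end, if any, to the second column. If the first end lies
on this path, move it on to the second column and let the other take its
place.

{\it Conclusion.} Treat the $2d$ caps in turn, in an order in which
consecutive directions are perpendicular and the last is $e_2$. If
${\bf a}'$ follows ${\bf a}$, leave the surviving ends of the cap of ${\bf a}$
in the columns through $db\,{\bf a}'$ and $(db-1){\bf a}'$. They then lie in
the cap of ${\bf a}'$. In the last cap, use the columns through the endpoints
of $\gamma$. This takes $O(\ln n)$ pushes, which is at most $b/2$ for large
$b$.

Every surviving end has been collected, either in the cap in which it started
or in an earlier one, and has then been passed from cap to cap. So at most two
ends remain, and there is exactly one arc. The cube $Q$ lies strictly inside
the last shell and is vacant. Extend the two ends down their columns to the
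endpoints of $\gamma$, insert $\gamma$, and remove the fictitious bond. \eop

Put $D=2n+3$ and $V=D^d$, and fix a nonempty set $\Gamma$ of patterns. For
$s\in\{0,\dots,D-1\}^d$, let $J_s(\omega)$ be the number of
$z\in s+D\mathbb Z^d$ such that the part of $\omega$ in $z+Q$ is $z+\gamma$
for some $\gamma\in\Gamma$. We call these {\it occurrences}.

\stmt{Lemma 3} {\it For a suitable $C$ and $j=\lfloor Ne^{-CV}\rfloor$, we
have $\pi(\max_sJ_s\le j)\le Ve^{-j}$.}

\prf We first compare different lengths. Deleting the last step gives
$Z_{k+1}\le CZ_k$. For the converse, take the lexicographically largest site
of a walk. If it is an endpoint, prolong the walk there by two steps in the
direction $e_1$. Otherwise, one of its two bonds is perpendicular to $e_1$;
replace that bond by a three-step detour displaced by $e_1$. The change can be
read off from the sites of largest first coordinate. So the map is injective
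up to translation, and it changes $m$ by a bounded amount. Hence
$Z_k\le CZ_{k+2}\le C^2Z_{k+1}$.

We may assume $j\ge1$. Every walk visits more than $N/V$ sites of some grid
$s+D\mathbb Z^d$. Let ${\cal B}_s$ be the set of walks that do so for $s$ and
have $J_s\le j$. Such a walk visits at least $N/V-j-2\ge N/(2V)$ grid sites
$z$ that are not occurrences and whose ball $z+B$ contains neither endpoint.
The balls are disjoint and not adjacent. Choose any $j$ of these sites and
apply Lemma 2 at each, with a fixed $\gamma\in\Gamma$.

There are at least $[N/(2Vj)]^j$ choices. The resulting walk has $J_s\le2j$,
and its length and number of contacts have changed by at most $dVj$. To
recover the original walk and the choice, it suffices to specify which
occurrences are new and which bonds were present in their balls. This can be
done in at most $2^{2j}2^{dVj}$ ways. Summing Boltzmann weights and comparing
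lengths, we obtain
\begin{equation}
\Big(\frac N{2Vj}\Big)^j\pi({\cal B}_s)\le e^{C'Vj},
\end{equation}
where $C'$ depends only on $d$ and $\beta$. Since $N/j\ge e^{CV}$, a large
enough $C$ gives $\pi({\cal B}_s)\le e^{-j}$. Now sum over $s$. \eop

\section{A fork that no rule of finite range can judge}

We now choose patterns in which the ideal step probability depends on sites
that the rule cannot see. Put $\ell=R+3$. In the $(x_1,x_2)$ plane, join the
following points by straight segments:
\begin{equation}
\begin{split}
&(-1,5),\ (-1,2),\ (-\ell-1,2),\ (-\ell-1,-1),\ (-1,-1),\ (-1,-3),\\
&(\ell+3,-3),\ (\ell+3,3),\ (1,3),\ (1,2),\ (\ell+2,2),\ (\ell+2,1),\
(\ell+1,1),\\
&(\ell+1,0),\ \star,\ (\ell-2,-1),\ (0,-1),\ (0,4),\ (\ell+4,4).
\end{split}\label{path}
\end{equation}
In the {\it open} version, $\star$ stands for $(\ell+2,0),(\ell+2,-1)$. In the
{\it shut} version, it stands for $(\ell,0),(\ell,-2),(\ell-2,-2)$. Both
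versions take six steps from $(\ell+1,0)$ to $(\ell-2,-1)$. The {\it fork} is
the moment when the tip is at $(0,0)$; see Fig.~\ref{fig}.

\begin{figure}
\begin{verbatim}
    . . . . # . # # # # # # #      . . . . # . # # # # # # #
    # # # # # . # # # # # # #      # # # # # . # # # # # # #
    # . . . . . . . . . # # #      # . . . . . . . . . # # #
    # . . . . o . . . . # # #      # . . . . o . . . # # . #
    # # # # # # # # # # # # #      # # # # # # # # . # . . #
    . . . . # . . . . . . . #      . . . . # . . # # # . . #
    . . . . # # # # # # # # #      . . . . # # # # # # # # #
\end{verbatim}
\caption{The open (left) and shut (right) versions at the fork, for $\ell=4$.
Visited sites are marked \#, and the tip is marked o.}\label{fig}
\end{figure}

For $d=2$, the path (\ref{path}) is entered from above along the line
$x_1=-1$. For $d\ge3$, we first seal the plane by covering the plates
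$t_i+[-\ell-2,\ell+3]\times[-3,3]$, where $t_1,\dots,t_{2d-4}$ are the vectors
$\pm e_3,\dots,\pm e_d$. Come down the line $x_1=-\ell-3$ in the plane of the
first plate, and step to its lower left corner. A plate has an even number of
columns, so it can be covered column by column from one lower corner to the
other. After plate $i$, go down to $x_2=-3-i$, cross the central plane, and go
up to the corner of the next plate. After the last plate, stop in the central
plane, step to $x_1=-\ell-3$, go up to $x_2=5$ and then across to $(-1,5)$.

Continue this half-pattern by the mirror image of a half-pattern in the
hyperplane $x_1=\ell+4$, traversed backwards. Take
$b=\max\{b_0,3\ell+2d+11\}$ and extend the two entry lines to $x_2=b$. Let
$\Gamma$ consist of the four patterns obtained by making each half open or
shut. Then $V\le CR^d$, and $Q$ contains all sites within distance $R$ of
either fork. In whichever direction a walk traverses an occurrence, it runs
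through the first half in the order described above. We consider only the fork
of that first half.

We measure the quality of a step by the overlap
\begin{equation}
h(\eta)=\sum_y\sqrt{\pi(y|\eta)\,p(y|\eta)}\le1 .
\end{equation}
Put $\kappa=2de^{2d|\beta|}$, $\theta=(2\ell+1)^{-2}\kappa^{-8\ell-4}$ and
$\delta=\theta^2/32$. Call $\eta$ {\it misjudged} if $\pi(\eta)>0$ and
$h(\eta)\le1-\delta$. Let $M(\omega)$ be the number of misjudged proper
initial segments of $\omega$.

\stmt{Lemma 4} {\it For every rule of range $R$, we have
$\pi(M<cN)\le c^{-1}e^{-cN}$.}

\prf Let $\eta$ be the initial segment of an $N$-step walk up to the fork of
an occurrence, and let $k$ be the number of remaining steps. We compare the
open and shut versions of $\eta$. They differ only inside the planar region
\[
I=\big([-\ell,0]\times[0,1]\big)\cup\big([0,\ell+2]\times[-2,1]\big).
\]
All outside neighbours of $I$ have been visited, except the exit $(0,2)$.

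The second half of the pattern has more than $4\ell+2$ steps, so no completion
of $\eta$ can end inside $I$. A completion must follow the line $x_2=0$ to
some $(i,0)$, step to $(i,1)$, follow the line $x_2=1$ to $(0,1)$, and leave
through the exit. Call its first $2|i|+1$ steps route $i$. The possible routes
are $-\ell\le i\le\ell$ in the open version, and $-\ell\le i\le\ell-1$ in the
shut version.

A common route has the same Boltzmann factor $w_i$ in both versions. Indeed,
the only site on it whose neighbourhood changes is $(\ell-1,0)$, which
exchanges a contact with $(\ell-1,-1)$ for one with $(\ell,0)$.

Let $G(t)$ be the sum of the Boltzmann factors of the $t$-step continuations
from $(0,1)$ through the exit. These continuations can neither enter $I$ again
nor make a contact with it. So $G$ depends on neither the route nor the
version, and route $i$ has the total weight $a_i=w_iG(k-2|i|-1)$. Deleting the
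last step gives $G(t+1)\le\kappa G(t)$, and $w_i^{\pm1}\le\kappa^{2|i|+1}$.
With $G_*=G(k-2\ell-1)$, it follows that
\begin{equation}
a_i\le\kappa^{2\ell+1}G_*,\qquad a_{\pm\ell}\ge\kappa^{-2\ell-1}G_* .
\end{equation}
Here $G_*>0$, because $a_0>0$. Put $A=\sum_{|i|\le\ell}a_i$ and
$A_-=\sum_{i<0}a_i$. The ideal probabilities of the step to $(-1,0)$ in the
two versions differ by
\begin{equation}
\frac{A_-}{A-a_\ell}-\frac{A_-}{A}\ge\frac{a_{-\ell}a_\ell}{A^2}\ge\theta .
\end{equation}

The rule gives this step the same probability in both versions. They have the
same visiting times within distance $R$ of the tip, and in both, each of the
three available steps is untrapped exactly when the exit leads to infinity. So
in at least one version the rule is wrong by at least $\theta/2$. Since
\[
1-h\ge\tfrac12\sum_y\big(\sqrt{\pi(y|\eta)}-\sqrt{p(y|\eta)}\big)^2
\ge\tfrac18\max_y|\pi(y|\eta)-p(y|\eta)|^2,
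\]
that version is misjudged.

Now fix a grid $s$. Group together the walks that differ only in the versions
of the first halves of their $J_s$ occurrences. Changing one version preserves
self-avoidance and all other visiting times. It changes $m$ by a bounded amount
that does not depend on the other versions. Given the group, the versions are
therefore independent under $\pi$, and each value has probability at least
some $\delta_1=\delta_1(d,\beta)>0$.

Whether a fork is misjudged does not depend on the versions at other
occurrences. Later ones are not part of $\eta$. At earlier ones, the region
$I$ is out of range and completely enclosed, so it affects neither the rule
nor the continuations of $\eta$. The conditional mean of $2^{-M}$ is thus at
most $(1-\delta_1/2)^{J_s}$. By Lemma 3 and Markov's inequality,
\[
\pi(M\le\delta_1j/2)\le Ve^{-j}+V(2/e)^{\delta_1j/2}.
\]
As $j=\lfloor Ne^{-CV}\rfloor$ and $V\le CR^d$, this proves the lemma. \eop

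\section{Estimating the canonical partition function}

{\it Proof of Theorem 1.} We use the product form of the overlap, as in
Kakutani's criterion~\cite{Kak}. For $h(\eta)>0$, the numbers
$\sqrt{\pi(y|\eta)p(y|\eta)}/h(\eta)$ sum to one over $y$. Multiplying them
along the genealogical tree gives
\[
\sum_{\omega:\,\pi(\omega)P(\omega)>0}
\frac{\sqrt{\pi(\omega)P(\omega)}}{\prod_\eta h(\eta)}\le1,
\]
where $\eta$ runs over the proper initial segments of $\omega$. Hence the
walks with $M\ge cN$ contribute at most $(1-\delta)^{cN}$ to the sum in
Eq.~(\ref{aff}). By the Cauchy--Schwarz inequality, the others contribute at
most $\pi(M<cN)^{1/2}$. Lemma 4 now gives Eq.~(\ref{aff}), with a smaller $c$.

The left side of Eq.~(\ref{aff}) equals $\langle\sqrt{W/Z_N}\rangle$. Pruning,
even if based on earlier attempts, lowers the probability of reaching $\omega$
without raising the mean weight collected there. By the Cauchy--Schwarz
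inequality, it cannot increase this average. The square root is subadditive,
so
\[
\Big\langle\sqrt{\overline W_S/Z_N}\Big\rangle\le\sqrt S\,c^{-1}e^{-2cN},
\]
and Markov's inequality gives Eq.~(\ref{under}). Finally, Jensen's inequality
under $\pi$ gives
$\langle W^2\rangle/Z_N^2=\sum\pi^2/P\ge(\sum\sqrt{\pi P})^{-2}$. \eop

For a rule that takes only untrapped steps, the natural target at $\beta=0$ is
the uniform distribution on untrapped walks. These include the bridges, which
form a fraction at least $e^{-C\sqrt N}$ of all walks by the
Hammersley--Welsh bounds~\cite{MS}. So Eq.~(\ref{aff}) also holds for this
target, with a smaller $c$. The untrapped sampler of Ref.~\cite{BM} therefore
has exponentially large relative variance.

\medskip
{\it Proof of Theorem 2.} Give a member $\eta$ of weight $w$ the {\it value}
$we^{-\beta m(\eta)}\pi(\eta)$, and let $Y$ be the total value of the
population. Initially $Y=1$, and at the end $Y\ge\widehat Z/Z_N$. Part (a) of
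a round preserves values in the mean. Part (b) multiplies the value of one
member by $\xi=\pi(y|\eta)/p(y|\eta)$, where $\xi=0$ if it is removed. We have
$\langle\xi\rangle\le1$ and $\langle\sqrt\xi\rangle=h(\eta)$. Thus $Y$ is a
nonnegative supermartingale.

If the growing member holds a fraction $\sigma$ of $Y$, then $Y$ is multiplied
by $\zeta=1-\sigma+\sigma\xi$. Use
$\sqrt\zeta=\frac12(1+\zeta)-\frac12(\sqrt\zeta-1)^2$ and
$|\sqrt\zeta-1|\ge\frac\sigma2|\sqrt\xi-1|$ to obtain
\begin{equation}
1-\langle\sqrt\zeta\rangle\ge\frac{\sigma^2}8
\Big[1-\langle\xi\rangle+\big\langle(\sqrt\xi-1)^2\big\rangle\Big]
=\frac{\sigma^2}4\,[1-h(\eta)].
\end{equation}
Let $\sigma_t$ be this fraction in round $t$ if the growing member is
misjudged, and $0$ otherwise. Put $H_t=\sigma_1^2+\dots+\sigma_t^2$. Part (a)
cannot increase the mean of $\sqrt Y$, by concavity. So
$\sqrt Y\,e^{\delta H_t/4}$ is a supermartingale as well.

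Put $\lambda=(N^2/T)^{1/6}$, and take $c$ from Lemma 4. If
$\widehat Z\ge Z_N/2$, one of the following four events occurs.

(1) $Y$ exceeds $\lambda$ at some time. This has probability at most
$1/\lambda$.

(2) At the end, $Y\ge1/2$ and $H_T>\lambda^2$. This has probability at most
$\sqrt2\,e^{-\delta\lambda^2/4}$.

(3) The final $N$-step members with $M<cN$ have total value at least $1/4$.
For a fixed $\omega$, the sum of $we^{-\beta m(\eta)}$ over the members that
are initial segments of $\omega$ is a supermartingale starting at $1$. So the
mean final value of the copies of $\omega$ is at most $\pi(\omega)$. The event
thus has probability at most $4\pi(M<cN)$.

(4) None of these holds, and the final $N$-step members with $M\ge cN$ have
total value at least $1/4$. Let $U$ be the sum, over all members $\eta$, of
the value times $M(\eta)$. On this event, $U\ge cN/4$ at the end. Initially
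$U=0$, and in round $t$ its conditional mean increases by at most $Y\sigma_t$.
Stop the process just before the first growth step for which $Y>\lambda$ or
$H_t>\lambda^2$; on the present event, this never happens. Up to the stopping
time, $\sum_t\sigma_t\le\lambda\sqrt T$ by the Cauchy--Schwarz inequality. The
stopped $U$ therefore has mean at most $\lambda^2\sqrt T$, and the event has
probability at most $4\lambda^2\sqrt T/(cN)=4/(c\lambda)$.

By Lemma 4 and $\lambda\le N$, each of the four probabilities is at most
$c^{-1}/\lambda$, with a smaller $c$. This proves Eq.~(\ref{quad}). \eop

The classical enrichment method~\cite{WE,Sokal} shows that $N^2$ cannot be
replaced by a higher power in general. Let $\beta=0$ and $d\ge5$, where
$\mu^k\le Z_k\le C\mu^k$ for the connective constant $\mu$~\cite{HS}. Start
$S$ tours of weight $1/S$, and try each direction with probability $1/(2d)$.
After a successful step, make $\lfloor2d/\mu\rfloor$ or $\lceil2d/\mu\rceil$
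copies, with mean $2d/\mu$. Give every $k$-step member the weight $\mu^k/S$.

The mean number of descendants of any member, $k$ steps later, is at most
$Z_k\mu^{-k}\le C$. Summing over the last common ancestor of two members, the
number of $N$-step members of a tour has second moment at most $CN$. Its mean
is at least $1$. So $\widehat Z$ has relative variance at most $CN/S$, and the
mean number of growth steps is at most $CSN$. Taking $S$ proportional to $N$
gives any fixed accuracy, with any fixed confidence, in $O(N^2)$ steps.

\section{An athermal example that estimates the density of states}

We now construct the rule of Theorem 3. It applies the idea of enumerative
coding~\cite{Cover} to the part of the walk in a box. Cutting a walk along
hyperplanes that it seldom visits also underlies Zbarsky's exact counting
algorithm~\cite{Zb}.

{\it Proof of Theorem 3.} For $s\in\{0,\dots,R-1\}$, tile the lattice by boxes
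of side $R$, one of which has its lowest corner at $(s,\dots,s)$. A
{\it boundary site} is one with a neighbour outside its box.

A {\it record} in a box is a nonempty ordered list of disjoint, directed,
self-avoiding paths in the box. Each path is followed by an exit bond, leading
from its last site out of the box; the last path may lack one. A walk leaves a
record in every box it visits. The {\it type} of a record consists of
\begin{itemize}
\item the first site, last site and exit bond of each path, in order;
\item the set of occupied boundary sites;
\item the number of occupied sites, and the number of adjacent pairs of them.
\end{itemize}
A record with $k$ occupied boundary sites has at most $k+1$ paths. So the
number $n_k$ of types with this $k$ satisfies $2^{k+1}n_k\le R^{C(k+1)}$. In
this proof, $C$ depends only on $d$. Let $n(\rho)$ be the number of records
with the same type as $\rho$, and put
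\begin{equation}
\nu(\rho)=\frac1{2^{k+1}\,n_k\,n(\rho)} .
\end{equation}
The sum of $\nu$ over all records is at most one.

Write a record as a word, listing its sites and exit bonds in order. Let
$\tilde\nu(v)$ be the sum of $\nu$ over the records that begin with the word
$v$. If $v$ is the record of $\eta$ in the box containing its tip, define, for
a vacant neighbour $y$ of the tip,
\begin{equation}
p_s(y|\eta)=\tilde\nu(vy)/\tilde\nu(v).
\end{equation}
Here $vy$ is $v$ followed by the site $y$, or by the exit bond to $y$ if $y$
is outside the box. These probabilities sum to at most one. The word $v$ can
be read from the visiting times within distance $R$ of the tip, so $p_s$ has
range $R$.

Let $\omega$ have $N$ steps and $m$ contacts, and let $\rho_1,\rho_2,\dots$ be
its records. Along each word, the successive ratios of $\tilde\nu$ multiply to
at least $\nu(\rho_i)$. The ratios that belong to the first sites of the paths
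are not step probabilities, but they are at most one. Hence
$P_s(\omega)\ge\prod_i\nu(\rho_i)$.

Replace each $\rho_i$ by any record of the same type. The paths still fit
together in the same order, so we get a walk. It has $N$ steps. It also has
$m$ contacts, since the types determine the numbers of adjacent occupied pairs
both within and between boxes. Different replacements give different walks,
and therefore
\begin{equation}
\prod_in(\rho_i)\le g_N(m).
\end{equation}
If $\omega$ visits $k_s$ boundary sites in all, it visits at most $k_s+1$
boxes. We conclude that $P_s(\omega)\ge R^{-C(2k_s+1)}/g_N(m)$.

Finally, take $p=R^{-1}\sum_sp_s$, which again has range $R$. The inequality
between arithmetic and geometric means, applied at each step, gives
$P(\omega)\ge\prod_sP_s(\omega)^{1/R}$. A site is a boundary site for at most
$2d$ values of $s$, so $\sum_sk_s\le2d(N+1)$. This proves Eq.~(\ref{upper}).
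The bound on $W$ follows from $g_N(m)e^{\beta m}\le Z_N$. \eop

For this rule, every possible number of contacts is produced with probability
at least $1/\Lambda$. Let $\widehat g(m)$ be the mean, over $S$ attempts, of
the variable that equals $1/P(\omega)$ for an $N$-step walk with $m$ contacts
and $0$ otherwise. This variable has mean $g_N(m)$ and is at most
$\Lambda g_N(m)$. Since $m<dN$, Chernoff's bound gives, for $0<\varepsilon<1$,
\begin{equation}
{\rm Prob}\big(|\widehat g(m)-g_N(m)|>\varepsilon g_N(m)
\text{ for some } m\big)\le2dN\,e^{-\varepsilon^2S/(3\Lambda)} .
\end{equation}
Outside this event, $\sum_m\widehat g(m)e^{\beta m}$ is within a factor
$1\pm\varepsilon$ of $Z_N$ for all $\beta$ at once. A single athermal run thus
controls the whole DoS, including the most compact configurations.

\section{Summary}

We have supplemented the identity $\langle W\rangle=Z_N$ with bounds on the
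cost of using it. Let $F_N(R)$ be the infimum of $\langle W^2\rangle/Z_N^2$
over all unbiased rules of range $R\ge2$. By Theorems 1 and 3, in every
dimension $d\ge2$ and at every temperature,
\begin{equation}
e^{-CR^d}\le\liminf_{N\to\infty}\frac{\ln F_N(R)}N
\le\limsup_{N\to\infty}\frac{\ln F_N(R)}N\le C_d\frac{\ln R}R .
\end{equation}
No choice of growth temperature, finite look-ahead or trap avoidance removes
the exponential cost, although a longer range makes its rate as small as we
wish. With pruning and enrichment, of order $N^2$ growth steps remain
necessary.

The two bounds on the rate are far apart, and we have not found its true
dependence on $R$. The bound $N^2$ is shown to be attained only for $\beta=0$
and $d\ge5$. The rule of Sec.~VI requires an exhaustive enumeration in one
box, which is independent of $N$ but is expensive for large $R$. Finally, our
proofs are for the hypercubic lattice. The diamond lattice, on which the
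simulations of Ref.~\cite{NKPM} were made, would need its own versions of the
constructions in Secs.~III and IV.

\end{document}
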